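\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\KK{{\mathbb K}}
\newcommand\cX{{\mathcal X}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cD{{\mathcal D}}
\newcommand\cG{{\mathcal G}}
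\newcommand\cA{{\mathcal A}}
\newcommand\fo{{\mathfrak o}}

\begin{document}

\title{Rigidity of flag varieties among singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complete flag variety of a semisimple group has no
nontrivial degeneration to a terminal Fano variety which is
$\QQ$-factorial in codimension 3. We determine all rational homogeneous
varieties with this property.
\end{abstract}

\maketitle

\section{Results}

Weber and Wi\'sniewski \cite{WW} proved that a complete flag variety
cannot be specialized to a different Fano manifold. This note extends
their theorem to singular special fibers.

\begin{thm}\label{rigidity}
Let $G$ be a complex semisimple group with a Borel subgroup $B$. Let
$\pi:\cX\to\Delta\ni0$ be a flat projective morphism to a variety of
positive dimension, with $X_t\cong G/B$ for $t\ne0$. Suppose that $X_0$
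is a normal Fano variety which satisfies one of the following
conditions:
\begin{enumerate}
\item $X_0$ is terminal and $\QQ$-factorial in codimension $3$,
\item $X_0$ is canonical and $\QQ$-factorial, and its Picard number is
the rank of $G$,
\item $X_0$ is a local complete intersection, smooth in codimension $3$.
\end{enumerate}
Then $X_0\cong G/B$.
\end{thm}

A smooth $X_0$ satisfies all three conditions, so each case contains
the theorem of \cite{WW}. Case (1) covers all $\QQ$-factorial terminal
Fano varieties, that is, the Fano varieties of the minimal model
program. Case (3) puts no bound on discrepancies. Examples showing the
sharpness of the conditions are given in the last section.

Earlier rigidity theorems for homogeneous varieties concern smooth
fibers. Picard number one was treated by Hwang and Mok
\cite{HM02,HM05}, with an exception found by Pasquier and Perrin
\cite{PP}. Li treated products \cite{LiProd} and, for simply laced
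groups, submaximal Picard number \cite{Li}. Recently Watanabe
\cite{Wa} proved that a Fano manifold homotopy equivalent to $G/B$ is
isomorphic to it. Both \cite{WW} and \cite{Wa} use the cohomology ring
to show that all elementary contractions are $\PP^1$-bundles, and then
apply \cite{OSWW}. For singular $X_0$ neither the cohomology nor, by
Totaro \cite{To}, the nef cone need be constant in a family. The model
for case (1) is the rigidity of singular toric Fano varieties, proved
by de Fernex and Hacon \cite{dFH} and by Totaro \cite{To}. There the
toric variety is the special fiber, whereas here only the general fiber
is known.

Our proof uses divisors and vector fields in place of contractions. We
call the special fiber $X_0$ of a flat projective family whose other
fibers are isomorphic to $X$ a \emph{limit} of $X$. If $X$ is a Fano
manifold and $X_0$ is normal, taking limits of divisors gives a
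homomorphism $\spe:\Pic X\to\Cl X_0$. The key result says that a limit
of $G/B$ is trivial if its cone of effective divisors does not jump.
Nothing is assumed about the canonical divisor of $X_0$.

\begin{prop}\label{criterion}
Let $W$ be a Fano manifold, possibly a point, and let $X_0$ be a normal
limit of $X=G/B\times W$. Suppose that:
\begin{enumerate}
\item the homomorphism $\spe$ is injective,
\item every effective Weil divisor on $X_0$ has a positive multiple of
class $\spe(L)$, with $L$ effective on $X$.
\end{enumerate}
Then $X_0\cong G/B\times W_0$, where $W_0$ is a limit of $W$.
\end{prop}

Let us call a Fano variety \emph{admissible} if it is terminal and
$\QQ$-factorial in codimension 3. A theorem of Totaro, recalled in
\ref{totaro}, now gives the following.

\begin{cor}\label{splitting}
Let $W$ be a Fano manifold. Every admissible limit of $G/B\times W$ is
the product of $G/B$ and a limit of $W$.
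\end{cor}

It is natural to ask which other homogeneous varieties are rigid in
this strong sense. The answer is that almost none are.

\begin{thm}\label{classification}
For a rational homogeneous variety $X$ the following are equivalent:
\begin{enumerate}
\item every admissible limit of $X$ is isomorphic to $X$,
\item $X\cong G/B\times W$, where $G$ is semisimple or trivial, and $W$
is a point, $\PP^2$, $\PP^3$ or the quadric $Q^3$.
\end{enumerate}
Moreover, if $G$ is simple, $P$ is not a Borel subgroup and
$\dim G/P\ge4$, then $G/P$ has a $\QQ$-factorial terminal Fano limit
which is not homogeneous.
\end{thm}

\subsection*{Notation}
We work over $\CC$. A Fano variety is normal and projective, with $-K$
an ample $\QQ$-Cartier divisor. A property holds in codimension 3 if it
holds outside a closed subset of codimension at least 4.

We take $G$ simply connected, of rank $r$, and put $F=G/B$ and
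$n=\dim F$. The weight lattice $\Lambda$ is identified with $\Pic F$ so
that the effective classes are the dominant weights and
$\HH^0(F,L_\lambda)=V_\lambda^*$. The simple roots are $\alpha_i$, the
fundamental weights are $\omega_i$, and $\rho=\sum\omega_i$, so that
$-K_F=2\rho$. Let $P_i$ be the minimal parabolic subgroup associated to
$\alpha_i$. The $\PP^1$-bundle $F\to G/P_i$ has relative tangent bundle
$L_{\alpha_i}$, and its fiber $\ell_i$ satisfies
$\lambda\cdot\ell_i=\langle\lambda,\alpha_i^\vee\rangle$.

Base change does not affect $X_0$. Thus, given a limit of a Fano
manifold $X$, we assume that $\Delta$ is a smooth curve. We write
$A=\cO_{\Delta,0}$, with uniformizer $t$ and fraction field $\KK$, and
regard $\cX$ as a scheme over $A$ when convenient. The scheme of
isomorphisms $X\to X_t$ dominates $\Delta$, so after another base
change we may fix an identification of the generic fiber with $X_\KK$.
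Suppose that $X_0$ is normal, so that $\cX$ is normal too. Let
$U\subset\cX$ be the smooth locus over $A$. Its special fiber $U_0$ is
a principal prime divisor, hence $\Pic U=\Pic X_\KK=\Pic X$. We define
$\spe$ as the restriction to $\Pic U_0=\Cl X_0$. It is unchanged by
further base change.

\section{Proofs}

\subsection{Proof of theorem \ref{rigidity}}
We check the assumptions of proposition \ref{criterion}. For case (1)
we need the following result, due to de Fernex and Hacon \cite{dFH}
when $X_0$ is $\QQ$-factorial.

\begin{thm}[{\cite[Thms.~4.1 and 6.1]{To}}]\label{totaro}
Let $\cX\to\Delta$ be a deformation of an admissible Fano variety $X_0$
over a smooth curve. After passing to an \'etale neighbourhood of $0$,
the restrictions $\Cl\cX\to\Cl X_t$ are surjective and have the same
kernel, and $h^0(X_t,\cO(D))$ is independent of $t$ for every Weil
divisor $D$ on $\cX$.
\end{thm}

Thus for an admissible limit $\spe$ is bijective and preserves $h^0$.
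So proposition \ref{criterion} gives case (1), and also corollary
\ref{splitting}.

In cases (2) and (3) we first prove:
\begin{itemize}
\item[($*$)] $\spe\otimes\QQ$ is bijective, and a positive multiple of
each $\lambda\in\Lambda$ extends to a line bundle on $\cX$.
\end{itemize}
In case (2) we have $\HH^1(X_0,\cO)=\HH^2(X_0,\cO)=0$ by
Kawamata--Viehweg vanishing. Hence $\Pic X_0$ is finitely generated of
rank $r$, and after an \'etale base change all its elements extend to
$\cX$. Since $\Lambda$ has rank $r$ and $X_0$ is $\QQ$-factorial,
($*$) follows.

In case (3) both $X_0$ and $\cX$ are local complete intersections,
regular in codimension 3. So they are locally factorial by
\cite[XI, 3.14]{SGA2}. The complex $\QQ_\cX[n+1]$ is perverse, hence so
is the shifted complex of vanishing cycles $\phi_t\QQ[n]$, see
\cite[Thms.~5.1.20 and 5.2.21]{Di}. Its support has dimension at most
$n-4$, so $\phi_t\QQ$ has no cohomology in degrees below 4. Therefore
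$\HH^j(X_0,\QQ)\cong\HH^j(X_t,\QQ)$ for $j\le3$. As $X_0$ is normal,
$\Pic^0X_0$ is an abelian variety, and it is zero because
$b_1(X_0)=0$. Thus $\Cl X_0=\Pic X_0$ embeds in $\HH^2(X_0,\ZZ)$, which
gives ($*$).

Let $D$ be an effective divisor on $X_0$, of class $\spe(\delta)$ with
$\delta\in\Lambda_\QQ$. It remains to show that $\delta\cdot\ell_i\ge0$
for each $i$. Take a very general point $x\in X_0\setminus D$. After a
base change there is a section of $\cX$ through $x$. Consider the fiber
of $F_\KK\to(G/P_i)_\KK$ through the generic point of this section. It
specializes to an effective 1-cycle $Z\ni x$ with rational components.
By ($*$) we have $\spe(\lambda)\cdot Z=\lambda\cdot\ell_i$ for all
$\lambda$.

We claim that $Z$ is irreducible. In case (3) this is clear, since $Z$
has degree one on the ample line bundle $\spe(\rho)$. In case (2) take
a resolution $p:\widetilde X\to X_0$ and write
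$K_{\widetilde X}=p^*K_{X_0}+E$ with $E\ge0$ exceptional. Let $C$ be a
component of $Z$ through $x$. Its strict transform $\widetilde C$ is a
free rational curve by \cite[II.3.11]{Ko}, so
$$-K_{X_0}\cdot C=-K_{\widetilde X}\cdot\widetilde C+E\cdot\widetilde C
\ \ge\ 2=-K_{X_0}\cdot Z.$$
As $-K_{X_0}$ is ample, $Z=C$.

In both cases $D$ is $\QQ$-Cartier and does not contain the irreducible
curve $Z$. Hence $\delta\cdot\ell_i=D\cdot Z\ge0$, and proposition
\ref{criterion} applies. \qed

\subsection{A lemma}
The next statement is a familiar algebraic form of the Chow--Rashevskii
theorem. We include a proof.

\begin{lemma}\label{brackets}
Let $k$ be the function field of a variety of dimension $n$. Let
$\theta_1,\dots,\theta_r$ be $\CC$-derivations of $k$, each with kernel
of transcendence degree $n-1$. If the intersection of the kernels is
$\CC$, then the iterated brackets of the $\theta_i$ span $\Der k$ over
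$k$.
\end{lemma}

\begin{proof}
Choose a smooth affine model $Y$ of $k$ on which the $\theta_i$ are
regular and their brackets span an integrable subbundle
$\cG\subset T_Y$, of rank $q$ say. We may assume that $\theta_i$ is
tangent to the fibers of a smooth morphism $f_i:Y\to\CC^{n-1}$.

Fix $y\in Y$. Among the closed irreducible subvarieties through $y$
which are tangent to $\cG$ at their smooth points, let $Z$ have maximal
dimension. Suppose that $\theta_i$ is not tangent to $Z$ at a smooth
point $z$. Its flow sweeps out from the germ $(Z,z)$ a germ of a
manifold of dimension $\dim Z+1$. This germ lies in a leaf of $\cG$. It
also lies in $f_i^{-1}(\overline{f_i(Z)})$, which has dimension at most
$\dim Z+1$. So its Zariski closure is irreducible of dimension
$\dim Z+1$, contains $Z$ and is tangent to $\cG$, a contradiction.

Thus all $\theta_i$ and their brackets are tangent to $Z$. Hence
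$\dim Z=q$ and $Z$ contains the leaf through $y$. So all leaves of
$\cG$ are algebraic. The general leaves are then the fibers of a
dominant rational map to a variety of dimension $n-q$, see
\cite[Lemma~3.2]{AD}. Rational functions on this variety are killed by
all $\theta_i$, so $q=n$.
\end{proof}

\subsection{Proof of proposition \ref{criterion}}
We show that the vector fields tangent to the curves $\ell_i$ still
satisfy the Serre relations on $X_0$, up to shorter brackets. The idea
of studying a limit through the brackets of a limiting distribution
comes from \cite{HM02} and \cite{Li}. Here the brackets are controlled
by the effective cone, in step 3.

By assumption each Weil divisor $D$ on $X_0$ has a class in
$\Lambda_\QQ\oplus\Pic(W)_\QQ$, and so a degree $D\cdot\ell_i$. We
shall use two facts.
\begin{itemize}
\item[(a)] If $D$ is effective, then $D\cdot\ell_i\ge0$ for all $i$.
\item[(b)] If $D$ is a prime component of an effective divisor with
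class in $\Lambda$, then $D\cdot\ell_i>0$ for some $i$.
\end{itemize}
The first is clear. For the second, the $\Pic(W)_\QQ$-components of $D$
and of the residual divisor are $\QQ$-effective and add up to zero, so
they vanish. Thus the class of $D$ is a dominant element of
$\Lambda_\QQ$. It is nonzero because $X_0$ is projective.

Let $\fo\subset\KK(X)$ be the local ring of $\cX$ at the generic point
of $X_0$. It is a discrete valuation ring with uniformizer $t$ and
residue field $k=\CC(X_0)$. A bar will denote reduction modulo $t$. For
a projection $X\to Y$ let $k_Y\subset k$ be the residue field of
$\fo\cap\KK(Y)$. The transcendence degrees of $k/k_Y$ and $k_Y/\CC$ are
at most $\dim X-\dim Y$ and $\dim Y$. They add up to $\dim X$, so both
bounds are attained. We put $Y_i=G/P_i\times W$.

For $L\in\Pic X$ let $M_L=\HH^0(U,L)$. This is the module of sections
of a reflexive sheaf on $\cX$, so it is free over $A$ of rank
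$h^0(X,L)$. The space $\overline M_L=M_L/tM_L$ embeds in
$\HH^0(U_0,L)$.

\medskip\noindent
\emph{Step 1. An element $h\in k_F$ which is algebraic over every
$k_{Y_i}$ is constant.}
A nonzero $g\in k_Y$ lifts to a unit of $\fo$ which is a ratio of two
sections of a line bundle $L$ pulled back from $Y$. Multiplying both by
a power of $t$, we get $g=\bar s'/\bar s$ with $s,s'\in M_L$. So every
pole of $g$ on $X_0$ is a component of an effective divisor of class
$L$.

Suppose that $h$ has a pole $D$. Taking $Y=F$, we see that (b) applies
to $D$. On the other hand, for each $i$ the divisor $D$ is a pole of
some coefficient of the monic minimal polynomial of $h$ over $k_{Y_i}$.
Taking $Y=Y_i$ and using (a), we get $D\cdot\ell_i=0$ for all $i$, a
contradiction. So $h$ has no poles and is constant.

\medskip\noindent
\emph{Step 2. The vector fields.}
Choose $s_i,s_i'\in M_{\omega_i}$ with linearly independent reductions,
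and put $z_i=s_i'/s_i$. The function $\bar z_i\in k_F$ is not constant,
and it lies in $k_{Y_j}$ for $j\ne i$. By step 1 it is transcendental
over $k_{Y_i}$. Since $\omega_i\cdot\ell_i=1$, it follows that $z_i$ is
an affine coordinate on the generic fiber of $X_\KK\to(Y_i)_\KK$. It
also follows that $\fo$ is the localization of
$(\fo\cap\KK(Y_i))[z_i]$ at the ideal $(t)$, and that
$k=k_{Y_i}(\bar z_i)$.

Let $\xi_i=\partial/\partial z_i$, a derivation of $\KK(X)$ over
$\KK(Y_i)$. It preserves $\fo$ and $\KK(F)$. Its reduction $\bar\xi_i$
has kernel $k_{Y_i}$ and preserves $k_F$. The kernel of $\bar\xi_i$ in
$k_F$ contains $k_{G/P_i}$ but not $\bar z_i$, so it has transcendence
degree $n-1$. By step 1 and lemma \ref{brackets}, the brackets of the
$\bar\xi_i$ span $\Der k_F$.

Thus, if $y_1,\dots,y_n$ is a transcendence basis of $k_F$, there are
$n$ brackets whose matrix of values on the $y_j$ is invertible. They
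are linearly independent over $k$. Since they kill $k_W$, the $y_j$ are
algebraically independent over $k_W$. As $\CC$ is algebraically closed,
we conclude that
\begin{equation}\label{disjoint}
k_F\text{ and }k_W\text{ are linearly disjoint over }\CC.
\end{equation}

\medskip\noindent
\emph{Step 3. The Serre relations.}
Let $\cT_i\subset\cT\subset T_{U/A}$ be the saturated subsheaves which
extend the relative tangent bundles of $X\to Y_i$ and $X\to W$. As $U$
is regular, $\cT_i\cong L_{\alpha_i}$ and $\det\cT\cong L_{2\rho}$ are
line bundles. The sheaf $\cT$ is closed under brackets. Its stalk $\cD$
at the generic point of $X_0$ is a free $\fo$-module of rank $n$. Since
$\xi_iz_i=1$, the stalk of $\cT_i$ is generated by $\xi_i$.

Let $b$ be a Lie monomial in $r$ letters, of degree $c_i$ in the $i$-th
letter. We call $\sum c_i\alpha_i$ its weight. The height of the weight
is the length $\sum c_i$. For functions $u_i$ the Leibniz rule gives
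\begin{equation}\label{rescale}
b(u_1\xi_1,\dots,u_r\xi_r)\equiv
u_1^{c_1}\cdots u_r^{c_r}\,b(\xi_1,\dots,\xi_r)
\end{equation}
modulo a combination of shorter brackets of the $\xi_i$. If the $u_i$
lie in $\fo$, so do the coefficients of this combination.

Let $\cD^m\subset\cD$ be the $\fo$-span of the brackets of length at
most $m$ of the $\xi_i$, with $\cD^0=0$. Identify the open cell of $F$
with the opposite unipotent group. There $\xi_i$ is a multiple, by a
rational function, of the left-invariant vector field of the root
$-\alpha_i$. So (\ref{rescale}) has two consequences. First, the rank
of $\cD^m$ is
$$n_m=\#\{\alpha>0:\hgt\alpha\le m\}.$$
Second, for $i\ne j$ the Serre element
$$S_{ij}(\xi)=(\operatorname{ad}\xi_i)^{p_{ij}}\xi_j,\qquad
p_{ij}=1-\langle\alpha_j,\alpha_i^\vee\rangle,$$
which has length $p_{ij}+1$, lies in $\cD^{p_{ij}}\otimes_\fo\KK(X)$.

Let $\bar n_m\le n_m$ be the dimension of the image of $\cD^m$ in
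$\cD/t\cD$. By step 2 we have $\bar n_m=n$ for large $m$. Choose Lie
monomials $b_1,\dots,b_n$ such that, for each $m$, the $b_j(\bar\xi)$
of length at most $m$ form a basis of this image. Let $\beta$ be the
sum of their weights.

Near any point of $U_0$ take generators $\zeta_i=u_i\xi_i$ of the line
bundles $\cT_i$. The $u_i$ are units of $\fo$, and
$b_1(\zeta)\wedge\dots\wedge b_n(\zeta)$ is a regular local section of
$\det\cT$. By (\ref{rescale}) and the choice of the $b_j$, the matrix
expressing the $b_j(\bar\zeta)$ through the $b_j(\bar\xi)$ is
triangular. Its determinant is the monomial in the $\bar u_i$ with
exponent $\beta$. Hence the restrictions of these local sections to
$U_0$ glue to a nonzero homomorphism
$$L_\beta|_{U_0}\longrightarrow L_{2\rho}|_{U_0}.$$
By (a) the weight $2\rho-\beta$ is dominant. A dominant weight is a
nonnegative combination of simple roots, so
$$\sum_{m\ge0}(n-\bar n_m)=\hgt\beta\ \le\ \hgt2\rho
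=\sum_{\alpha>0}\hgt\alpha=\sum_{m\ge0}(n-n_m).$$
It follows that $\bar n_m=n_m$ for all $m$. This means that each
$\cD^m$ is saturated in $\cD$. Therefore
$S_{ij}(\xi)\in\cD^{p_{ij}}$, and
\begin{equation}\label{serre}
S_{ij}(\bar\xi)=\sum_l g_{ijl}\,b_l(\bar\xi),
\end{equation}
where only monomials $b_l$ shorter than $S_{ij}$ occur. By step 2 the
$b_l(\bar\xi)$ restrict to a basis of $\Der k_F$, so
$g_{ijl}\in k_F$.

\medskip\noindent
\emph{Step 4. The ring of sections.}
Let $(\lambda,\mu)\in\Lambda\oplus\Pic W$ be the class of a relatively
ample line bundle on $\cX$, and write $\lambda=\sum\lambda_i\omega_i$.
Put $R=\bigoplus_{m\ge0}\overline M_{m\lambda}$. We claim that
$\Proj R\cong F$.

Dividing by $\prod s_i^{m\lambda_i}$, we regard the elements of
$M_{m\lambda}$ as functions. On the generic fiber of
$X_\KK\to(Y_i)_\KK$ the sections $s_j$ with $j\ne i$ have no zeros, and
$s_i$ vanishes only at $z_i=\infty$. So these functions are polynomials
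in $z_i$ of degree at most $m\lambda_i$. Thus
$\overline M_{m\lambda}\subset k_F$ and
\begin{equation}\label{indicator}
\bar\xi_i^{\,m\lambda_i+1}f=0\qquad\text{for }f\in\overline M_{m\lambda}.
\end{equation}
On $F$ itself such equations form Zhelobenko's indicator system
\cite{Zh}. We compare the two systems using the nonholonomic order of
vanishing, a notion from sub-Riemannian geometry \cite{Be}.

Take a very general point $y$ of a smooth model of $k_F$. At $y$ the
$\bar\xi_i$, the $g_{ijl}$ and the elements of all
$\overline M_{m\lambda}$ are regular, and the brackets of the
$\bar\xi_i$ span the tangent space. Let $\cA$ be the free associative
algebra on $e_1,\dots,e_r$, graded by length, with the coproduct for
which the $e_i$ are primitive. It acts on $\cO_y$ by
$e_i\mapsto\bar\xi_i$. To $f\in\cO_y$ we associate the linear form
$w\mapsto(wf)(y)$ on $\cA$. By the Leibniz rule this is an algebra
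homomorphism $\cO_y\to\cA^*$. It is injective, because the brackets
span the tangent space at $y$. Define the order of $f\ne0$ as the least
degree in which its linear form is nonzero, and let $\ini(f)$ be the
component of that degree. The order defines a multiplicative filtration
on $R$.

Let $0\ne f\in\overline M_{m\lambda}$ have order $d$. If $w,w'$ are
words and $wS_{ij}w'$ has degree $d$, then by (\ref{serre}) it acts as
an $\cO_y$-combination of words of length less than $d$. So $\ini(f)$
vanishes on the two-sided ideal generated by the $S_{ij}$. By
(\ref{indicator}) it also vanishes on the left ideal generated by the
$e_i^{m\lambda_i+1}$. The quotient of $\cA$ by the first ideal is the
enveloping algebra of $\mathfrak n^-$, and the quotient by the sum of
the two is $V_{m\lambda}$, see \cite[\S\S18 and 21.4]{Hu}. Thus
$$\gr\overline M_{m\lambda}\subset V_{m\lambda}^*,$$
and equality holds because the dimensions agree. The multiplication on
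$\gr R$ is dual to the coproduct, that is, to the Cartan embeddings
$V_{(a+b)\lambda}\to V_{a\lambda}\otimes V_{b\lambda}$. Hence
$$\gr R\cong\bigoplus_{m\ge0}\HH^0(F,L_{m\lambda}).$$
This ring is finitely generated and the filtration is finite on each
$\overline M_{m\lambda}$. So the Rees algebra of the filtration is
finitely generated. It defines a flat projective family over the affine
line, with special fiber $F$ and all other fibers $\Proj R$. Since
$\HH^1(F,T_F)=0$ by \cite{Bo}, the nearby fibers are isomorphic to $F$.
This proves the claim.

\medskip\noindent
\emph{Step 5. Conclusion.}
We have $X_0=\Proj\bigoplus_m\overline M_{m(\lambda,\mu)}$, so we are
done if $W$ is a point. In general the multiplication
$$\overline M_{m\lambda}\otimes\overline M_{m\mu}\longrightarrow
\overline M_{m(\lambda,\mu)}$$
is injective by (\ref{disjoint}), and so bijective by dimensions. Thus
the ring defining $X_0$ is the Segre product of $R$ and
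$R'=\bigoplus\overline M_{m\mu}$. Evaluation at $y$ presents $R'$ as a
quotient of the Segre product, so $R'$ is finitely generated. By
Nakayama's lemma $\bigoplus M_{m\mu}$ is finitely generated over $A$.
Hence $W_0=\Proj R'$ is a limit of $W$, and $X_0\cong F\times W_0$.
\qed

\subsection{Generalities on cones}
Nontrivial limits will come from a relative version of the classical
degeneration of a variety to the cone over a hyperplane section.

\begin{lemma}\label{cone}
Let $\varphi:X\to Y$ be a projection of rational homogeneous varieties
with fibers of dimension at least $2$, where $Y$ may be a point. Let
$L$ be a nef and $\varphi$-ample line bundle such that
$$-K_X\sim_\QQ\iota L+\varphi^*N,$$
with $\iota\ge2$ rational and $N$ ample on $Y$. Let $D\in|L|$ be smooth
and irreducible, and let $Z$ be the image of $X$ under $|L|$. Then $X$
has a Fano limit $X_0$ with the following properties:
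\begin{enumerate}
\item $X_0$ is smooth outside a copy of $Y$,
\item $X_0$ is canonical, and terminal if $\iota>2$,
\item $X_0$ is $\QQ$-factorial if $L$ and $\Pic Y$ span $\Pic(D)_\QQ$,
\item $X_0$ is not homogeneous if $\dim Y+\dim Z>\dim X$, or if $Y$ is
a point and $(X,L)$ is not a projective space with $\cO(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat X=\Proj_Y\big(\bigoplus_m\varphi_*L^m\big)[u]$, with $u$
of degree one. The section ring of an ample line bundle on a rational
homogeneous variety is Cohen--Macaulay and generated in degree one. So
$\widehat X$ is Cohen--Macaulay, and $\cO(1)$ is a line bundle which is
ample over $Y$ and generated by $\HH^0(X,L)\oplus\CC u$. The vertices
form a copy of $Y$, whose complement is the total space of $L$.

Let $s$ be an equation of $D$. The divisor
$\{s=tu\}\subset\widehat X\times\CC$ is flat over $\CC$, and its fibers
over $t\ne0$ are isomorphic to $X$. The fiber $X_0$ is Cohen--Macaulay.
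It is the union of the total space of $L|_D$ and of $Y$, which has
codimension at least 2. Hence $X_0$ is normal and $\Cl X_0=\Pic D$.
The classes of $L$ and of $\Pic Y$ are Cartier on $X_0$, so we get (1)
and (3). By adjunction $-K_{X_0}$ corresponds to $-K_X|_D$. Thus
$-K_{X_0}\sim_\QQ\iota\,\cO(1)+N$, which is ample.

The $\PP^1$-bundle $\PP(L|_D\oplus\cO)$ over $D$ is a resolution of
$X_0$, and its exceptional locus is the section at infinity.
Intersecting with a fiber of the bundle shows that this divisor has
discrepancy $\iota-2$, which gives (2).

The system $\HH^0(X,L)\oplus\CC u$ maps $X_0$ onto a cone of dimension
$\dim Z$, and the fiber over the vertex is $Y$. All nonempty fibers of
a morphism from a homogeneous projective variety have the same
dimension. This proves the first part of (4). If $Y$ is a point, then
$X_0$ is a cone over $D$, which is smooth only if $D$ is a linear
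space.
\end{proof}

\subsection{Proof of theorem \ref{classification}}
Assume (2), and let $X_0$ be an admissible limit of $X$. By corollary
\ref{splitting} we have $X_0\cong G/B\times W_0$. The limit $W_0$ of
$W$ is a terminal Fano variety. It is $\QQ$-factorial, because each
$G/B\times\{w\}$ has codimension at most 3 in $X_0$.

If $W=\PP^2$, then $W_0$ is a smooth del Pezzo surface of degree 9, so
it is $\PP^2$. Let $W$ be $\PP^3$ or $Q^3$, and let $H=\spe\cO_W(1)$.
By theorem \ref{totaro} we have $h^0(W_0,mH)=h^0(W,\cO(m))$ for all
$m$. Hence $H^3=\deg W$ and
$h^0(-K_{W_0})=\frac12(-K_{W_0})^3+3$. Reid's formula \cite[\S10]{Re}
gives
$$h^0(-K_{W_0})=\tfrac12(-K_{W_0})^3+3-\sum_j\frac{b_j(r_j-b_j)}{2r_j},$$
where the sum is over the basket of the non-Gorenstein points and all
its terms are positive. So $W_0$ is Gorenstein. On a Gorenstein
terminal threefold every $\QQ$-Cartier Weil divisor is Cartier
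\cite[Lemma~5.1]{Ka}. Thus $(W_0,H)$ is a polarized variety with
$3+H^3-h^0(H)=0$, and $H$ is very ample by \cite{Fu}. So $W_0$ is
$\PP^3$ or a quadric, respectively. A $\QQ$-factorial terminal quadric
threefold is smooth, hence $W_0\cong W$. This proves (1).

Next we prove the last assertion of the theorem, by applying lemma
\ref{cone} with a general $D$. Let $X=G/P$ be as in that assertion. If
$X=\PP^d$ with $d\ge4$, take $Y$ a point and $L=\cO(2)$. Then
$\iota=(d+1)/2>2$ and $D$ has Picard number one, as required.

Otherwise, mark the nodes of the Dynkin diagram which do not belong to
the Levi factor of $P$. The diagram is connected and $P$ is not a Borel
subgroup, so some marked node $j$ is adjacent to an unmarked one. Let
$L=L_{\omega_j}$, and let $\varphi:X\to Y$ be the projection which
removes the mark $j$. Its fibers have dimension at least 2. We have
$-K_X=\iota L+\varphi^*N$ with $N$ ample and
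$$\iota=2-\langle2\rho_P,\alpha_j^\vee\rangle\ge3,$$
where $2\rho_P$ is the sum of the positive roots of the Levi factor.
The variety $Z$ is the homogeneous space with the single mark $j$. If
$Y$ is not a point, the highest root contributes to both $\dim Y$ and
$\dim Z$, so $\dim Y+\dim Z>\dim X$. In either case $X_0$ is terminal
and not homogeneous.

It remains to check the condition in \ref{cone}(3). If $Y$ is a point,
then $\dim Z\ge4$. If not, then $\dim Z\ge3$ and $G$ has rank at least
3, so $\dim Z\ge4$ or $Z=\PP^3$. By the Lefschetz theorem the Picard
group of a general hyperplane section $Z'\subset Z$ is generated by
$L$. The divisor $D$ is the preimage of $Z'$ under the locally trivial
fibration $X\to Z$. The fiber is rational homogeneous, and $\Pic X$
surjects onto its Picard group. Hence $\Pic X=\ZZ L\oplus\Pic Y$
surjects onto $\Pic D$, and $X_0$ is $\QQ$-factorial.

Finally, suppose that (2) fails. A rational homogeneous variety is
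covered by affine spaces, so taking a product with it preserves
admissibility and $\QQ$-factoriality. A product is homogeneous only if
its factors are. Thus it suffices to find a non-homogeneous admissible
limit of some factor of $X$. The irreducible rational homogeneous
varieties of dimension at most 3 are $\PP^1$, $SL_3/B$, $\PP^2$,
$\PP^3$ and $Q^3$. So by the above we may assume that
$X=W_1\times W_2$, where each $W_i$ is $\PP^2$, $\PP^3$ or $Q^3$. We
apply lemma \ref{cone} with $L=\cO(1,1)$, so that $Z=X$.

If $W_1$ and $W_2$ have the same Fano index, take $Y$ a point. Then
$\iota\ge3$, and $X_0$ is terminal with exactly one singular point. It
is admissible because $\dim X\ge4$. Otherwise we may assume that $W_1$
has index 3 and $W_2=\PP^3$. Take $Y=W_2$, $\iota=3$ and $N=\cO(1)$.
Then $\Pic D=\Pic X$ by the Lefschetz theorem, so $X_0$ is
$\QQ$-factorial, terminal and not homogeneous. \qed

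\medskip
For $\PP^4$ and for products of two projective spaces, the limits just
constructed appear in \cite[\S\S1--2]{To}.

\section{Remarks}

The following examples show that the conditions in theorem
\ref{rigidity} cannot be relaxed in the obvious ways.

\begin{ex}
The divisor $x_0y_0+x_1y_1+tx_2y_2=0$ in $\PP^2\times\PP^2$ is $SL_3/B$
for $t\ne0$. For $t=0$ it is a Fano threefold of Picard number 2 with
one node. So $\QQ$-factoriality cannot be omitted in (1) or (2), and
codimension 3 cannot be replaced by codimension 2 in (1) or (3).
\end{ex}

\begin{ex}
Apply lemma \ref{cone} to $X=G/B$, with $Y$ a point, $L=L_\rho$ and
$\iota=2$. The limit is a Gorenstein canonical Fano variety with
exactly one singular point. So for every $G$ with $\dim G/B\ge4$,
terminal cannot be replaced by canonical in (1), and local complete
intersection cannot be replaced by Gorenstein in (3). For
$G/B=\PP^1\times\PP^1$ we get the quadric cone, which shows that the
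condition on the Picard number is needed in (2).
\end{ex}

\begin{ex}
Canonical cannot be replaced by log terminal in (2). The surface
$$S=\{x_0w=v^2-x_1^{10}\}\subset\PP(1,1,5,9)$$
has $-K_S=\cO(6)$ and $K_S^2=8$. Its only singular point is of type
$\frac19(1,5)$, a T-singularity with Milnor number zero. By
\cite[Props.~2.6 and 3.1]{HP} it has Picard number 2 and admits a
$\QQ$-Gorenstein smoothing, to a del Pezzo surface of degree 8. The
line bundle $\cO(9)$ extends to the smoothing, and its square is
$-3K_S$. So the canonical class of the smooth fiber is divisible by 2,
and that fiber is $\PP^1\times\PP^1$.
\end{ex}

\begin{rem}
For a smooth projective limit of $G/B$, Fano or not, $\spe$ is
bijective. By proposition \ref{criterion} such a limit is $G/B$ unless
it carries an effective divisor whose class is not dominant. The
negative section of an even Hirzebruch surface, the example in
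\cite[Rem.~3.1]{WW}, is such a divisor. Thus for every $G$ a failure of
rigidity in a smooth projective family is visible in codimension one.
\end{rem}

\begin{rem}
Most of the limits given by lemma \ref{cone} are singular, so theorem
\ref{classification} does not classify the varieties $G/P$ which are
rigid among Fano manifolds. For the intermediate class of
$\QQ$-factorial terminal limits, its proof decides rigidity of every
rational homogeneous variety except $G/B\times W$, where $W$ is
$(\PP^2)^a\times(Q^3)^b$ with $a+b\ge2$, or $(\PP^3)^c$ with $c\ge2$.
The admissible limits constructed for these products are not
$\QQ$-factorial, and we do not know whether nontrivial $\QQ$-factorial
ones exist.
\end{rem}

\end{document}
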